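# Local maxima in the NK model: universality with an optimal error term, and the Gaussian second-order term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_F$ be the probability that a given genome is a local maximum in the Kauffman–Levin model with fitness distribution $F$ and windows of length $k=K+1$. We prove that $\log p_F\sim-(N/k)\log k$ as $k,N/k\to\infty$, uniformly over all continuous $F$. For long genomes, the worst-case correction to $\log k$ has order exactly $\sqrt{\log k}$. For Gaussian $F$ the correction is asymptotic to $(3\pi/2)^{2/3}(\log k)^{1/3}$. These results settle both conjectures of Limic and Pemantle: the first holds, with a necessary rounding term, and the second is false.

## 1. Introduction

Let $N\ge k=K+1\ge2$, and put
$$\alpha=N/k,\qquad \ell=\log k .$$
A *window* is a set of $k$ consecutive sites of $\mathbb Z_N$. In the NK model, each pair consisting of a window and a binary word on it receives an independent value with continuous distribution $F$. The fitness of a genome in $\{0,1\}^N$ is the sum of its $N$ window values.

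Let $p_F$ be the probability that a given genome is fitter than its $N$ neighbours. The expected number of local maxima is $2^Np_F$. Let $(Y_j)_{j\in\mathbb Z_N}$ be i.i.d. with law $F$, let $S_j=Y_j+\dots+Y_{j+k-1}$, and let $F_k$ be the distribution function of $S_j$. Conditioning on the genome's own window values gives [LP, (2.6)]
$$p_F=\mathbb E\prod_{j\in\mathbb Z_N}F_k(S_j).\tag{1}$$
Define the correction $\mathcal E_F=\mathcal E_F(N,k)$ by
$$\log p_F=-\alpha(\ell+\mathcal E_F).$$
The letters $c,C$ denote positive absolute constants, and $\Phi$ is the standard normal distribution function.

### Previous results

Following Weinberger's heuristics [W] and the work of Evans–Steinsaltz [ES] and Durrett–Limic [DL], Limic and Pemantle proved two main estimates.

* For every $F$ and $N\ge2k$, as $K\to\infty$ [LP, Theorem 2.2],
$$-(3+o(1))\lceil N/K\rceil\log K\le\log p_F\le-(1+o(1))\lfloor N/K-o(1)\rfloor\log K .$$
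* For the normal law [LP, Theorem 2.1],
$$-C\log\ell\le\mathcal E_\Phi\le C\sqrt\ell .$$

Their Conjecture 1 says that $3$ can be replaced by $1$. They verified it, in the form
$$\log p_F\ge-(1+o(1))\lceil N/K+o(1)\rceil\log K,\tag{2}$$
for the Cauchy law and for the "fat tail". The latter is the model in which each comparison of two sums of $k$ values is replaced by a comparison of their maxima. Write $p_{\rm fat}$ for its probability of a local maximum. Their Conjecture 2 says that $\inf_Fp_F=p_{\rm fat}$ for all $N,K$.

Later work gives further exact rates in special cases and treats other neighbourhood structures [HSFK], or studies the free energy and the global maximum [CT]. Schmiegelt and Krug [SK] suggested that the block model, for which the probability is $(k+1)^{-N/k}$, has the largest growth rate among all neighbourhood structures. To my knowledge, neither estimate of [LP] has been improved.

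### New results

**Theorem 1.** For every continuous $F$ and all $N\ge k\ge2$,
$$-\big\lceil\alpha(1+\ell^{-1/2})\big\rceil\big(\ell+C\sqrt\ell\big)\le\log p_F\le-\alpha\log(k+1).$$

This proves (2) uniformly in $F$, with no moment or regularity assumption. The $o(1)$ inside the ceiling in (2) is necessary; see Section 6. Theorem 1 also gives
$$0<\mathcal E_F\le C\sqrt\ell\qquad\text{whenever }\alpha\ge\sqrt\ell .$$
This error term is optimal, even for a single distribution.

**Theorem 2.** For every sufficiently large $k_1$, there are a continuous $F$ and an infinite sequence $k_1<k_2<\cdots$ such that
$$\mathcal E_F(N,k_i)\ge c\sqrt{\log k_i}\qquad\text{for all }i\text{ and all }N\ge2k_i .$$
Consequently $\sup_F\mathcal E_F\asymp\sqrt\ell$ for large $k$ and $\alpha\ge\sqrt\ell$.

For the normal law, the estimate of [LP] does not determine the sign of the correction. We determine its order and its constant.

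**Theorem 3.** For large $k$ and all $N\ge2k$, we have $c\ell^{1/3}\le\mathcal E_\Phi\le C\ell^{1/3}$. If $k\to\infty$ and $N/k\to\infty$, at any rates, then
$$\log p_\Phi=-\frac Nk\Big(\log k+\big((3\pi/2)^{2/3}+o(1)\big)(\log k)^{1/3}\Big).$$

**Corollary 4.** Conjecture 2 of [LP] is false. For large $k$ and $N\ge k\log k$,
$$p_\Phi\le e^{-c\alpha\ell^{1/3}}p_{\rm fat}.$$

Auxiliary notation below is local to each section.

## 2. Tools, and the upper bound in Theorem 1

We use Harris' inequality, that increasing functions of independent variables are positively correlated, and the following result.

**Finner's inequality [F].** Suppose each $f_j\ge0$ is a function of a subfamily of a finite independent family, and each variable belongs to at most $d$ of these subfamilies. Then $\mathbb E\prod_jf_j\le\prod_j(\mathbb Ef_j^d)^{1/d}$.

In (1), each factor is uniform on $(0,1)$, and each $Y_i$ occurs in $k$ factors. Hence
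$$p_F\le(k+1)^{-N/k},$$
which is the upper bound in Theorem 1.

The same proof works for any system of interaction sets of size at most $k$ covering the loci. Indeed, given the genome's own values, the $N$ comparisons are independent. Their conditional probabilities are uniform on $(0,1)$, and each value affects at most $k$ of them. This confirms the suggestion of [SK].

The next lemma is a small-ball estimate of classical type.

**Lemma 5.** Let $\xi_1,\dots,\xi_N$ be independent and centred, with $|\xi_j|\le1$ and variances $v_j$. Then
$$\mathbb P\big(\max_j|\xi_1+\dots+\xi_j|<6\big)\ge e^{-\sum v_j}.$$

*Proof.* The function $f(s)=(1-s^2/36)_+^2$ is $C^1$, satisfies $f''\ge-1/9$ away from $\pm6$, and is convex on each of the half-lines $|s|\ge\sqrt{12}$. If $|s|\ge9/2$, Jensen's inequality gives $\mathbb Ef(s+\xi_j)\ge f(s)$. If $|s|\le9/2$, then $f(s)\ge1/9$, so
$$\mathbb Ef(s+\xi_j)\ge f(s)-v_j/18\ge(1-v_j/2)f(s)\ge e^{-v_j}f(s).$$
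Since $f$ vanishes outside $(-6,6)$, we can iterate this inequality for the walk killed on leaving that interval. Finally, $f\le f(0)=1$. ∎

The second lemma bounds the cost of keeping all window sums nearly constant.

**Lemma 6.** Let $(\zeta_j)_{j\in\mathbb Z_N}$ be i.i.d., let $X_j=\zeta_j+\dots+\zeta_{j+k-1}$, and let $V\ge0$ be continuous. Suppose $r\ge1$, $1\le h\le k$ and $N\ge(r+1)k$. Put
$$D_i(s)=\sum_{v=0}^{s-1}(\zeta_{ik+v}-\zeta_{(i-1)k+v}),\qquad
\Gamma=\sum_{i=1}^r\inf_{a\in\mathbb R}\sum_{s=0}^{h-1}V(a+D_i(s)).$$
Then
$$\mathbb E\,e^{-\sum_jV(X_j)}\le(\mathbb Ee^{-\Gamma})^{N/((r+1)h)}.$$

*Proof.* Let $\Gamma_j$, $j\in\mathbb Z_N$, be the cyclic translates of $\Gamma$. Since $D_i(s)=X_{(i-1)k+s}-X_{(i-1)k}$,
$$\sum_j\Gamma_j\le rh\sum_jV(X_j)\le(r+1)h\sum_jV(X_j).$$
Each $\zeta_i$ affects at most $(r+1)h$ translates. Apply Finner's inequality to $f_j=e^{-\Gamma_j/((r+1)h)}$. ∎

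## 3. The lower bound in Theorem 1

Put $w=\sqrt\ell$ and $n=\lceil\alpha(1+1/w)\rceil$.

**Proposition 7.** There is an absolute constant $k_0$ such that, if $N\ge k\ge k_0$ and $\mathbb P(S_1\ge t)\ge1/k$, then
$$\mathbb P(S_j\ge t\text{ for all }j)\ge e^{-n(\ell+Cw)}.$$

To deduce the theorem, choose $t$ with $F_k(t)=1-1/k$. On the event in the proposition, the product in (1) is at least $(1-1/k)^N\ge e^{-2n}$. For $k<k_0$, Harris' inequality gives $p_F\ge2^{-N}$, which suffices after enlarging $C$.

To prove the proposition, we sort the summands by rarity and fix how many of each kind a successful window uses. We place the rare summands almost periodically, and control their values by exponential tilting. Throughout, $k$ is large.

### Step 1: a profile for one window

Write $Y_j=q(U_j)$, where $q$ is nonincreasing and the $U_j$ are independent and uniform on $(0,1)$. Set $u_0=1$ and $u_i=e^{-iw}/k$ for $i\ge1$. We use two partitions of $(0,1]$:
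$$J_i=(u_{i+1},u_i]\quad(i\ge0);\qquad I_0=(u_1/2,1],\quad I_i=(u_{i+1}/2,u_i/2]\quad(i\ge1).$$
Let $\nu_i$ be the law of $q(\max(U,u_{i+1}))$ for $U$ uniform on $I_i$. Three properties follow directly.

* The law $\nu_i$ stochastically dominates the law of $q(U)$ given $U\in J_i$.
* It has a largest value $y_i=q(u_{i+1})$. The masses $\gamma_i=\nu_i\{y_i\}$ satisfy $\gamma_0\ge e^{-w}/(2k)$ and $\gamma_i\ge e^{-w}$ for $i\ge1$.
* For $i\ge1$, the law $\nu_i$ is supported in $[y_0,\infty)$.

Let $G_i=\#\{1\le j\le k:U_j\in J_i\}$ and $\Sigma=\sum_iiG_i$. Then
$$\mathbb Ee^{(w-1)\Sigma}\le\Big(1+\frac1k\sum_{i\ge1}e^{-i}\Big)^k\le e .$$
Therefore $\mathbb P(\Sigma>2w)\le e^{1+2w}/k^2\le1/(2k)$.

The possible vectors $G$ with $\Sigma\le2w$ correspond to partitions of integers at most $2w$, so there are at most $4^w$ of them. We can thus fix $g=(g_i)_{i\ge0}$ with
$$\sum_ig_i=k,\qquad\sum_iig_i\le2w,\qquad\mathbb P(G=g,\ S_1\ge t)\ge\frac{4^{-w}}{2k}\ge e^{-\ell-2w}.$$
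From now on we consider only indices with $g_i>0$. Note that $g_0\ge k/2$.

The multinomial formula gives
$$\mathbb P(G=g)\le a:=\prod_{i\ge1}\frac{e^{-iwg_i}}{g_i!}\le1 .$$
Let $e^{-\beta}$ be the probability that a sum of independent variables, $g_i$ of them having law $\nu_i$, is at least $t$. By stochastic domination,
$$ae^{-\beta}\ge e^{-\ell-2w},\qquad\text{and in particular}\quad\beta\le\ell+2w.\tag{3}$$

### Step 2: tilting

**Claim.** There are $\theta>0$, probability measures $\rho_i\ll\nu_i$ with means $\mu_i$, and numbers $d_i\ge0$ with the following properties, where $\xi=\theta(y-\mu_i)$.

1. We have $\log\frac{d\rho_i}{d\nu_i}(y)=d_i+\xi$ and $|\xi|\le3w$, $\rho_i$-almost surely. Also $\int\xi^2d\rho_0\le Cw^3/k$.
2. $\sum_ig_id_i\le\beta+55w$.
3. Either $\theta(\sum_ig_i\mu_i-t)\ge54w$, or all $\rho_i$ are point masses and $\sum_ig_i\mu_i\ge t$.

*Proof.* If $\sum_ig_i\log(1/\gamma_i)\le\beta+54w$, take $\theta=1$, $\rho_i=\delta_{y_i}$ and $d_i=\log(1/\gamma_i)$. Since $\beta<\infty$, we have $\sum_ig_iy_i\ge t$, and the claim holds.

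Suppose instead that $\sum_ig_i\log(1/\gamma_i)>\beta+54w$. For $\theta\ge0$ define
$$\Lambda_i=\log\int e^{\theta y}d\nu_i,\qquad Z_i(y)=\theta y-\Lambda_i,\qquad
h_i=\int Z_ie^{Z_i}d\nu_i=\int\psi(Z_i)\,d\nu_i,$$
where $\psi(z)=ze^z-e^z+1\ge0$. We have $Z_i\le\log(1/\gamma_i)$ on the support of $\nu_i$. By bounded convergence, $h_i$ is continuous in $\theta$, vanishes at $0$, and tends to $\log(1/\gamma_i)$ as $\theta\to\infty$. Hence we can choose $\theta>0$ so that
$$\sum_ig_ih_i=\beta+54w\le2\ell.\tag{4}$$

For $i\ge1$ we have $Z_i\le w$. For $i=0$, (4) gives $\gamma_0\psi(Z_0(y_0))\le h_0\le4\ell/k$. Thus $\psi(Z_0(y_0))\le8w^2e^w<\psi(2w)$. So $Z_i\le2w$ for every $i$.

Let $\rho_i$ be the probability measure $e^{Z_i}\nu_i$ conditioned on $Z_i\ge-w$. Since $\psi\ge1/2$ on $(-\infty,-w)$, we have $\nu_i(Z_i<-w)\le2h_i$. Consequently
$$\epsilon_i:=\int_{Z_i<-w}e^{Z_i}d\nu_i\le e^{-w}\min(1,2h_i),\qquad
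\int_{Z_i<-w}|Z_i|e^{Z_i}d\nu_i\le2we^{-w}h_i .$$
Let $d_i=\int Z_i\,d\rho_i-\log(1-\epsilon_i)$. This is the relative entropy of $\rho_i$ with respect to $\nu_i$, so it is nonnegative. The last display gives $d_i\le(1+Cwe^{-w})h_i$, which together with (4) proves property 2.

Under $\rho_i$ we have $\xi=Z_i-\int Z_i\,d\rho_i$ and $-w\le Z_i\le2w$. The elementary inequality $z^2e^z\le C(1+z_+)\psi(z)$ gives
$$\int\xi^2d\rho_0\le2\int Z_0^2e^{Z_0}d\nu_0\le Cwh_0\le Cw^3/k .$$
This proves property 1.

Chernoff's inequality gives $\sum_ig_i\Lambda_i\ge\theta t-\beta$. Conditioning on $Z_i\ge-w$ cannot decrease the mean of $Z_i$, so $\theta\mu_i\ge h_i+\Lambda_i$. Summing and using (4) proves property 3. ∎

By the ordering of the supports, $\mu_i\ge\mu_0$ for all $i$.

### Step 3: placing the rare summands

Give site $j$ the label $L_j=i$ if $U_j\in I_i$. Call a labelling *good* if, for every $i\ge1$, label $i$ occurs exactly $ng_i$ times in total and at least $g_i$ times in every window. In particular, labels with $g_i=0$ do not occur. We show that
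$$\mathbb P(L\text{ is good})\ge(ae^{-43w})^n.\tag{5}$$

Let $D=\lfloor k/(8w)\rfloor$. The definition of $n$ gives $k/3\le N/n\le k-D$. For each $i\ge1$ with $g_i>0$, take $ng_i$ equally spaced points $x$ on $\mathbb R/N\mathbb Z$. Call the $D$ sites in $[x,x+D)$ an *$i$-cell*.

The spacing is at least $k/(6w)>D$, so the $i$-cells are disjoint. The window starting at $j$ contains every cell with $x\in[j,j+k-D)$. It therefore contains at least $g_i$ complete $i$-cells.

Go through all the cells in turn. In each $i$-cell, choose a site not yet used and label it $i$. Label the remaining sites $0$. A cell meets at most two cells of any other label, and there are at most $2w$ nonzero labels. So each step offers at least $D-4w\ge k/(10w)$ choices. Different choices give different good labellings.

Since $|I_i|\ge u_i/4$ for $i\ge1$ and $|I_0|^N\ge e^{-n}$,
$$\mathbb P(L\text{ is good})\ge\Big(e^{-1}\prod_{i\ge1}\Big(\frac{e^{-iw}}{40w}\Big)^{g_i}\Big)^n .$$
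This implies (5), because
$$\prod_{i\ge1}\frac{(40w)^{g_i}}{g_i!}=\prod_{i\ge1}2^{ig_i}\frac{(40w2^{-i})^{g_i}}{g_i!}\le4^we^{40w}.$$

### Step 4: controlling all windows

Condition on a good labelling. The variables
$$\tilde Y_j=q(\max(U_j,u_{L_j+1}))\le Y_j$$
are then independent with laws $\nu_{L_j}$. Put $\xi_j=\theta(\tilde Y_j-\mu_{L_j})$ and
$$A=\{|\xi_1+\dots+\xi_j|<18w\text{ for all }j\le N\}.$$

Under $Q=\bigotimes_j\rho_{L_j}$, the variables $\xi_j/(3w)$ are centred and bounded by $1$. Their total variance is at most $CNw/k+2wn\le Cnw$. Lemma 5 gives $Q(A)\ge e^{-Cnw}$.

In each window, the sum of the $\mu_{L_j}$ is at least $\sum_ig_i\mu_i$, because the labelling is good and $\mu_i\ge\mu_0$. A cyclic window sum of the $\xi_j$ is a signed sum of at most three partial sums, so it exceeds $-54w$ on $A$. By property 3, $Q$-almost surely on $A$, every window sum of the $\tilde Y_j$ is at least $t$.

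Every label $i$ occurs at most $ng_i$ times; for $i=0$ this follows from $N\le nk$. By properties 1 and 2, the logarithm of the density of $Q$ with respect to $\bigotimes_j\nu_{L_j}$ is at most $n(\beta+55w)+18w$ on $A$. Hence, for every good labelling,
$$\mathbb P(S_j\ge t\text{ for all }j\mid L)\ge e^{-n(\beta+Cw)}.$$
Multiplying by (5) and using (3) proves Proposition 7, and with it Theorem 1. ∎

## 4. Proof of Theorem 2

For large $k$ put
$$m=\lfloor\sqrt\ell\rfloor,\qquad\theta=1+\frac{\ell-2\log\ell}{m},\qquad\sigma_k=\frac mke^{-\theta}.$$
Then $\theta\sim m$ and $e^{\theta m}=ke^m/\ell^2\le k^2$.

Choose $k_1<k_2<\cdots$ increasing so quickly that $\sum_{j>i}\sigma_{k_j}\le k_i^{-3}$ for every $i$. Let $b_0=0$ and $b_i=2k_i(b_{i-1}+1)$. Let $F$ put mass $\sigma_{k_i}$ uniformly on $(b_i,b_i+1)$ for each $i\ge1$, and its remaining mass uniformly on $(0,1)$.

Fix $k=k_i$ and $b=b_i$. Then $F$ is carried by $[0,b/k)\cup[b,b+b/k)\cup[2b,\infty)$. Set $\zeta_j=0$, $1$ or $m$ according as $Y_j$ lies in the first, second or third of these sets. Let $X_j$ be the window sums of the $\zeta_j$.

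If $X_j<m$, then $S_j<mb$. A sum with $m$ summands in the second set is at least $mb$. So, when $X_j<m$, Stirling's formula gives
$$1-F_k(S_j)\ge\binom km\sigma_k^m(1-\sigma_k)^{k-m}=(1+o(1))\frac{\ell^2}{k\sqrt{2\pi m}}\ge\frac{2\theta m}k .$$
It follows that, for every value of $X_j\ge0$,
$$F_k(S_j)\,e^{-\theta(X_j-m)/k}\le e^{-\theta|X_j-m|/k}.\tag{6}$$

Let $M=\mathbb Ee^{\theta\zeta_0}$, so that $1\le M\le1+(m+1)/k$. Let $Q$ have density $M^{-N}e^{\theta\sum\zeta_j}$. Since $\sum_j\zeta_j=k^{-1}\sum_jX_j$, (1) and (6) give
$$p_F\le e^{-\alpha(\ell-2\log\ell-1)}\,\mathbb E_Q\exp\Big(-\frac\theta k\sum_j|X_j-m|\Big).\tag{7}$$

Under $Q$ the $\zeta_j$ are i.i.d., with $Q(\zeta_0=1)\sim Q(\zeta_0\ne0)\sim m/k$. Apply Lemma 6 with
$$r=1,\qquad h=3\lfloor k/(3m)\rfloor,\qquad V(u)=\theta|u-m|/k .$$
Consider the event that $\zeta_0,\dots,\zeta_{h-1},\zeta_k,\dots,\zeta_{k+h-1}$ all vanish, except that $\zeta_{k+v}=1$ for one $v\in[h/3,2h/3)$. Its $Q$-probability is $e^{-2}/3+o(1)$.

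On this event, $D_1(s)$ takes each of the values $0$ and $1$ at least $h/3$ times. Thus $\Gamma\ge\theta h/(3k)=1/3+o(1)$, and so $\mathbb E_Qe^{-\Gamma}\le1-c$. Since $N/(2h)\ge\alpha m/2$, the expectation in (7) is at most $e^{-c\alpha m}$. Therefore
$$\mathcal E_F\ge cm-2\log\ell-1,$$
which proves the theorem. ∎

## 5. Proof of Theorem 3

Cutting a Brownian path into non-colliding pieces in order to study its moving increments is an idea of Shepp [S]. The connection between high Gaussian minima and small-ball problems appears in [WCS].

### Non-colliding Brownian motions

Consider standard Brownian motion killed on leaving
$$\mathcal W_r(D)=\{0<z_1<\dots<z_r<D\}.$$
By the Karlin–McGregor formula [KM], the Dirichlet eigenfunctions are the determinants $\det(\sin(\pi n_iz_j/D))$ with $1\le n_1<\dots<n_r$. The principal eigenvalue is therefore
$$\lambda_r(D)=\frac{\pi^2}{2D^2}\sum_{i=1}^ri^2 .$$
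We use two standard consequences of the eigenfunction expansion.

**(B1)** By the $L^2$ bound for the semigroup,
$$\int_{\mathcal W_r(D)}\mathbb P_z(\text{survival to time }T)\,dz\le\frac{D^r}{r!}e^{-T\lambda_r(D)}\le e^{D-T\lambda_r(D)}.$$

**(B2)** Fix a compact subset of $\mathcal W_r(D)$. The killed transition density between any two of its points, at any time $T\ge1$, is at least a fixed positive multiple of $e^{-T\lambda_r(D)}$.

Put
$$\kappa=\min_{v>0}\Big(v+\frac{\pi^2}{6v^2}\Big)=\frac32\Big(\frac{\pi^2}3\Big)^{1/3},\qquad\tau=(2\ell)^{1/3}.$$
The minimum is attained at $d=(\pi^2/3)^{1/3}$. Since $\kappa\tau=(3\pi/2)^{2/3}\ell^{1/3}$, the asymptotic formula to be proved is $\mathcal E_\Phi\sim\kappa\tau$.

### Removing the leading term

Let $x=\sqrt{2\ell}=\tau^{3/2}$, $\Delta=\tau/k$ and $X_j=\sqrt\Delta\,S_j$. Shift each $Y_j$ in (1) by $x/\sqrt k$. The resulting density factor is $\exp(-\alpha\ell-\Delta\sum_jX_j)$, so
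$$e^{-\alpha\mathcal E_\Phi}=\mathbb E\exp\Big(-\Delta\sum_jV_k(X_j)\Big),\qquad
V_k(u)=u-\Delta^{-1}\log\Phi\big(x+u/\sqrt\tau\big).\tag{8}$$
Since $1-\Phi(x)\le1/(2k)$,
$$V_k(u)\ge u\quad(u\in\mathbb R),\qquad V_k(u)\le u+1/\tau\quad(u\ge0).\tag{9}$$

For fixed $\eta>0$,
$$\Delta^{-1}\big(1-\Phi(x-\eta/\sqrt\tau)\big)\sim\frac{e^{\eta\tau}}{\sqrt{2\pi}\,\tau x}\to\infty,$$
so $V_k(-\eta)\to\infty$. The function $V_k$ is convex because $\Phi$ is log-concave, and $V_k(0)\to0$. Hence
$$\inf_{u\le-\eta}V_k(u)\to\infty\qquad\text{for every }\eta>0.\tag{10}$$

### Upper bound on $\mathcal E_\Phi$

Let $\Theta=N\Delta=\alpha\tau$. Write $\sqrt\Delta\,Y_j=W((j+1)\Delta)-W(j\Delta)$ for $0\le j<N$, where $W$ is a standard Brownian motion. Then $\Delta\sum_jX_j=\tau W(\Theta)$. Put $Z(u)=W(u)-(d/\tau)u$.

Fix $r\ge1$. Divide $[0,\Theta]$ into $\lfloor(\alpha-1)/r\rfloor$ *groups*, each consisting of $r$ consecutive *rows* of length $\tau$, followed by a final interval. The final interval has length in $[\tau,(r+1)\tau)$. Let $A$ be the event that the following hold.

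* $Z\in[0,d/4]$ at all row endpoints and at $\Theta$.
* $|Z|<d/2$ on the final interval.
* For each group, with left endpoint $u_0$, and all $0\le s\le\tau$,
$$\Big((i-\tfrac12)d+Z(u_0+(i-1)\tau+s)\Big)_{i=1}^r\in\mathcal W_r(rd).$$

For $u\in[0,\Theta)$, let $u'=u+\tau\bmod\Theta$. On $A$ we have $Z(u')-Z(u)>-d$. If $u$ lies in a row other than the last of its group, this is the ordering condition. Otherwise $Z(u)<d/2$, while $u'$ lies in a first row or in the final interval, so that $Z(u')>-d/2$.

For $u=j\Delta$, the variable $X_j$ equals $d+Z(u')-Z(u)$, plus the term $Z(\Theta)\ge0$ if $u+\tau\ge\Theta$. So all $X_j$ are positive on $A$. By (9), on $A$,
$$\Delta\sum_jV_k(X_j)\le\tau W(\Theta)+\alpha\le d\alpha\tau+d\tau/4+\alpha .$$

Let $Q$ be the measure under which $Z$ is a standard Brownian motion. On $A$, the Cameron–Martin formula gives
$$\frac{d\mathbb P}{dQ}=\exp\Big(-\frac d\tau Z(\Theta)-\frac{d^2\Theta}{2\tau^2}\Big)\ge e^{-C\alpha}.$$

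Under $Q$, the rows are independent Brownian bridges given their endpoints. Suppose a group starts at the value $z_0\in[0,d/4]$. The probability of the conditions on that group is then the integral, over $(z_1,\dots,z_r)\in[0,d/4]^r$, of the killed transition density in $\mathcal W_r(rd)$ at time $\tau$ from
$$\big((i-\tfrac12)d+z_{i-1}\big)_{i=1}^r\quad\text{to}\quad\big((i-\tfrac12)d+z_i\big)_{i=1}^r .$$
By (B2), this integral is at least $c_re^{-\tau\lambda_r(rd)}$, where subscripted constants depend only on $r$. By (B2) in dimension one, the final interval contributes at least $e^{-C_r\tau}$.

The Markov property and (8) now give
$$\frac{\mathcal E_\Phi}\tau\le d+\frac{\lambda_r(rd)}r+C_r\Big(\frac1\tau+\frac1\alpha\Big).$$
Taking $r=1$ gives $\mathcal E_\Phi\le C\tau$. Since $\lambda_r(rd)/r\to\pi^2/(6d^2)$ as $r\to\infty$, we also obtain $\limsup\mathcal E_\Phi/\tau\le\kappa$ as $k,\alpha\to\infty$.

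### Lower bound on $\mathcal E_\Phi$

Fix $r\ge1$ and $T>0$. Let $W_0,\dots,W_r$ be independent standard Brownian motions, and put
$$b_i=W_i-W_{i-1},\qquad M_i=-\min_{[0,T]}b_i,\qquad
J(r,T)=\mathbb E\exp\Big(-\sum_{i=1}^r\int_0^T(b_i(s)+M_i)\,ds\Big).$$
We first show that, as $k\to\infty$, uniformly in $N\ge(r+1)k$,
$$\frac{\mathcal E_\Phi}\tau\ge-\frac{\log J(r,T)}{(r+1)T}-o(1).\tag{11}$$

By (9) and (10), there are nonnegative $\epsilon_k\to0$ such that $\bar V_k=V_k+\epsilon_k\ge0$. Apply Lemma 6 with $\zeta_j=\sqrt\Delta\,Y_j$, $V=\Delta\bar V_k$ and $h=\lceil T/\Delta\rceil$. For large $k$ we have $h\le k$. We may realise $D_i(s)$ as $b_i(s\Delta)$.

Almost surely,
$$\liminf_{k\to\infty}\ \inf_a\ \Delta\sum_{s=0}^{h-1}\bar V_k(a+b_i(s\Delta))\ge\int_0^T(b_i+M_i).$$
To see this, fix $\eta>0$. For $a\ge M_i-2\eta$, (9) bounds the sum below by a Riemann sum converging to $\int_0^T(b_i+M_i)-2\eta T$. For $a<M_i-2\eta$, we have $a+b_i<-\eta$ on a fixed interval around a minimiser of $b_i$. By (10), the sum then tends to infinity, uniformly in such $a$.

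The reverse Fatou lemma gives $\limsup\mathbb Ee^{-\Gamma}\le J(r,T)$. Also $N/h=\alpha\tau/(h\Delta)$ with $h\Delta\to T$, and replacing $V_k$ by $\bar V_k$ multiplies (8) by $e^{-\epsilon_k\alpha\tau}$. This proves (11).

Since $J(1,1)<1$, (11) gives $\mathcal E_\Phi\ge c\tau$ for large $k$ and all $N\ge2k$.

To obtain the constant, we estimate $J(r,T)$ for fixed $T>2$ and large $r$. Let $R=r^{2/3}$, and let $G$ be the event that $|W_0|,|W_r|\le R$ on $[0,T]$. Since $\sum_ib_i=W_r-W_0$ and each $b_i+M_i\ge0$,
$$J(r,T)\le4e^{-R^2/(2T)}+e^{2TR}\sum_{m\ge1}e^{-T(m-1)}\,\mathbb P\Big(G,\ \sum_iM_i\le m\Big).\tag{12}$$

On the event in the $m$th term, choose any starting points with
$$z_0\in(R,R+1),\qquad z_i-z_{i-1}\in(M_i,M_i+1/T)\quad(1\le i\le r).$$
The process $(z_i+W_i)_{i=0}^r$ then stays in $\mathcal W_{r+1}(D)$ up to time $T$, where $D=m+r/T+2R+1$. These starting points form a set of volume $T^{-r}$. Fubini's theorem and (B1) give
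$$\mathbb P\Big(G,\ \sum_iM_i\le m\Big)\le T^r\exp\Big(D-\frac{T\pi^2r^3}{6D^2}\Big).$$

We have $D+\pi^2r^3/(6D^2)\ge\kappa r$ and $D\ge m$. So the $m$th term of the sum in (12) is at most
$$T^r\exp\big(r+2TR+2T-m-(T-2)\kappa r\big).$$
Since $R=o(r)$ and $R^2/r\to\infty$, it follows that
$$\limsup_{r\to\infty}\frac{\log J(r,T)}r\le1+\log T-(T-2)\kappa .$$
In (11), let $k,\alpha\to\infty$, then $r\to\infty$, then $T\to\infty$. This gives $\liminf\mathcal E_\Phi/\tau\ge\kappa$ and completes the proof. ∎

## 6. The fat tail

**Proof of Corollary 4.** We follow the argument of [LP, Theorem 2.3], keeping track of its error term. Let $h=\lceil k/\ell\rceil$. Any $k-h+1$ consecutive windows share $h$ sites, and their comparisons involve at most $k^2$ competing values.

If the largest of these shared and competing values is a shared one, all these comparisons succeed. This has probability at least $h/(h+k^2)\ge1/(2k\ell)$. The successes are increasing in the genome's values and decreasing in the competing values, so Harris' inequality gives
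$$p_{\rm fat}\ge(2k\ell)^{-\lceil N/(k-h+1)\rceil}.$$
For $\alpha\ge\ell$, the ceiling is at most $\alpha(1+C/\ell)$. Hence $\log p_{\rm fat}\ge-\alpha(\ell+\log\ell+C)$. Theorem 3 gives $\log p_\Phi\le-\alpha(\ell+c\ell^{1/3})$, and the corollary follows. ∎

**The rounding term in (2) is necessary.** Read literally, Conjecture 1 of [LP] has $\lceil N/K\rceil$ in place of $\lceil N/K+o(1)\rceil$. The two forms differ only when $N/K$ is bounded and equals an integer or approaches one from below. There the literal form fails.

Indeed, fix an integer $r\ge3$ and take $N=rK$. By [LP, Theorem 2.5], $p_{\rm fat}=K^{-r-1+o(1)}$. Let $F$ be the law of $\exp(\exp(1/U))$ with $U$ uniform, an example from [LP], and fix $A>r+5$.

Outside an event of probability $O(k^{4-A})$, the $O(k^2)$ uniform variables involved are $k^{-A}$-separated, and each of the $2N$ sums being compared contains a term with $U<k^{-1/2}$. For large $k$, the largest term in each comparison then exceeds $k$ times every other term, so sums and maxima give the same outcome. Thus
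$$p_F=p_{\rm fat}+O(k^{4-A})=K^{-r-1+o(1)},$$
although $\lceil N/K\rceil=r$.
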